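# Exact even-odd effect in the excitation gap of antiferromagnetic spin-1 bosons in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the excitation energies of the antiferromagnetic spin-1 Bose-Hubbard model, with no mean-field approximation and no cutoff on the occupation numbers. At odd filling, the gap at fixed particle number closes for all values of the hopping and the interactions. It is $O(1/L)$ on a ring of length $L$, and $O((\ln L)^2/L)$ on tori of odd cross section in any dimension. The Lieb-Schultz-Mattis theorem does not apply here, since both the spin and the filling are integers. The obstruction comes instead from the signs of the matrix elements. For small hopping we also prove that particle and hole excitations are gapped in the odd and even Mott lobes, and that neutral excitations are gapped in the even ones. The method excludes a unique gapped ground state of the bilinear-biquadratic spin-1 chain throughout the range where a gapped nematic phase was proposed.

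## 1 Introduction

Bosonic atoms in a deep optical lattice realize the Bose-Hubbard model and its transition between a superfluid (SF) and a Mott insulator (MI) [1]. When the atoms have spin 1 and interact antiferromagnetically, the MI depends on the parity of the filling. An even number of atoms on a site can form a singlet, whereas an odd number cannot [2–4].

Shinozaki et al. [5] followed this effect into the excitation spectrum within the Gutzwiller approximation. They found particle and hole branches whose spin character depends on the parity. Their spin waves collapse to zero energy on reaching the odd MI, which they attributed to the neglect of intersite spin correlations. Later calculations of the spectrum were also of mean-field type [6,7]. Strong-coupling expansions and numerical work indicate that the odd MI is dimerized in one dimension and nematic in higher dimensions [4,8,9].

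Much less has been proved. Katsura and Tasaki [10] used the Perron-Frobenius theorem to determine the total spin of the ground state. For the effective spin model, nematic order is known in part of the parameter range in three and more dimensions [11,12]. Dimerization is known for the purely biquadratic chain [13,14], and near the corresponding point for large spin [15]. A charge gap [16] and Néel order [17] were recently established for the fermionic Hubbard model at strong coupling. None of these results decides whether spin-1 bosons at odd filling can have a unique gapped ground state.

The usual tool for such a question is the Lieb-Schultz-Mattis (LSM) theorem [18] and its extension to higher dimensions [19–21]. It requires half-odd-integer spin or fractional filling. Indeed, the Affleck-Kennedy-Lieb-Tasaki chain [22] has one spin-1 particle per site, the symmetries of our model, and a unique gapped ground state.

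Here we show that the sign structure of the Hamiltonian supplies the missing obstruction: at odd filling the gap closes for all couplings. To our knowledge this is new even for the effective spin chain. Sign structure has been used before to constrain topological phases [23,24], and Tasaki's combination of positivity with a twist operator [24] is the closest in spirit. We complement the result with lower bounds at small hopping, which make the even-odd effect in the spectrum an exact statement.

## 2 Formalism

We work on the torus $\Lambda=\mathbb Z_L\times\mathbb Z_{L_2}\times\dots\times\mathbb Z_{L_d}$, with all sides at least 3. Column $\ell$ consists of the $W=L_2\cdots L_d$ sites with first coordinate $\ell$, and $W=1$ for a ring. The Hamiltonian is

$$H=\sum_{\langle i,j\rangle}K_{ij}+\sum_iV_i, \tag{1}$$

$$K_{ij}=-J\sum_{\alpha=0,\pm1}(b^\dagger_{i\alpha}b_{j\alpha}+{\rm h.c.}),\qquad V_i=\frac{U_0}{2}n_i(n_i-1)+\frac{U_2}{2}({\bf S}_i^2-2n_i),$$

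with $J,U_0,U_2>0$. Here $n_i$ and ${\bf S}_i$ are the particle number and the spin at site $i$. We often use

$$\pm K_{ij}\le J(n_i+n_j). \tag{2}$$

Let $E(N)$ be the lowest energy with $N$ atoms, and fix $N=\rho|\Lambda|$ with integer filling $\rho\ge1$. Let $E_0\le E_1$ be the two lowest eigenvalues at this $N$, counted with multiplicity. The neutral gap and the particle-hole gap are

$$\Delta=E_1-E_0,\qquad \Delta_c=E(N+1)+E(N-1)-2E(N).$$

We reverse the sign of $b_{i,1}$ relative to the usual convention. On each site, spin rotations then act as real rotations of the three modes

$$c_1=\frac{b_1+b_{-1}}{\sqrt2},\qquad c_2=\frac{i(b_1-b_{-1})}{\sqrt2},\qquad c_3=b_0 .$$

The singlet-pair operator is $A=b_0^2+2b_1b_{-1}$. The standard identity ${\bf S}^2=n(n+1)-A^\dagger A$ gives

$$V=\frac{U_0+U_2}{2}\,n(n-1)-\frac{U_2}{2}A^\dagger A. \tag{3}$$

Thus $H_{xy}\le0$ for distinct Fock states $x,y$, which is the sign property behind Ref. [10].

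This section uses only a few features of the model. We call a Hamiltonian of the form (1) *admissible* if the following hold.

- It acts on the states with $\rho|\Lambda|$ atoms, possibly with the same restriction on every $n_i$.
- It is translation invariant, and each term conserves particle number and commutes with spin rotations.
- All matrix elements of $K_{ij}$, and all off-diagonal ones of $V_i$, are nonpositive in the Fock basis.

In proving upper bounds on $\Delta$ we may assume $\Delta>0$. The normalized ground state $\psi$ is then unique. Replacing amplitudes by their moduli cannot raise the energy, so we take $\psi_x\ge0$. It follows that $\psi$ is a translation-invariant singlet.

Two on-site symmetries will be used. The first is diagonal in the Fock basis:

$$R=e^{i\pi q}=(-1)^{n_0},\qquad q=n+S^z=n_0+2n_1 .$$

The second, $\sigma$, exchanges $b_1$ and $b_{-1}$ and therefore permutes the Fock states. Since $R$ reverses $c_3$ and $\sigma$ reverses $c_2$, the two are conjugate under a spin rotation by $\pi/2$. Applied to all sites, each commutes with every term of $H$.

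For $g=R,\sigma$, define the twisted Hamiltonian $H_g$ by replacing $K_{ij}$ with $g_jK_{ij}g_j$ whenever $i$ lies in column $L$ and $j$ in column 1. Let $T$ translate column $\ell$ to column $\ell+1$, and put

$$T_g=\Big(\prod_{j\in\text{column }1}g_j\Big)T .$$

Then $T_g$ commutes with $H_g$, because $T$ moves the twist by one column and the prefactor moves it back.

**Lemma 1.** *Let $H$ be admissible with $\Delta>0$.*

*(i) $H_R$ has a ground state with $T_R=1$.*

*(ii) The second eigenvalue of $H_R$, counted with multiplicity, is at least $E_0+(1-8/\pi^2)\Delta$.*

*Proof.* (i) The off-diagonal elements of $H_\sigma$ are nonpositive, so it has a nonnegative ground state. Averaging this state over the powers of the permutation $T_\sigma$ gives a nonzero ground state with $T_\sigma=1$. A global spin rotation maps the pair $(H_\sigma,T_\sigma)$ to $(H_R,T_R)$.

(ii) The real matrix $H_R$ differs from $H$ only in the signs of off-diagonal elements. For a unit vector $\phi$, let $\tilde\phi$ have components $|\phi_x|$. As in the diamagnetic inequality [25],

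$$\langle\phi,H_R\phi\rangle\ge\langle\tilde\phi,H\tilde\phi\rangle\ge E_0+\Delta\big(1-\langle\psi,\tilde\phi\rangle^2\big). \tag{4}$$

Take real orthonormal eigenvectors $\phi^{(1)},\phi^{(2)}$ for the two lowest eigenvalues of $H_R$, and set $\phi=\phi^{(1)}\cos t+\phi^{(2)}\sin t$. Then $|\phi_x|=r_x|\cos(t-t_x)|$ with $\sum_xr_x^2=2$. The average of $\langle\psi,\tilde\phi\rangle$ over $t$ is

$$\frac2\pi\sum_x\psi_xr_x\le\frac{2\sqrt2}{\pi}.$$

Hence $\langle\psi,\tilde\phi\rangle^2\le8/\pi^2$ for some $t$. The left side of (4) is at most the second eigenvalue, which proves the claim. ∎

Part (ii) takes the place of the assumption, made in flux-insertion arguments [19], that a gap survives a twist of the boundary condition.

We next construct a state with $T_R=-1$. For $x\ne y$ with $H_{xy}\ne0$, let $\omega_\ell(x,y)$ be the amount of the charge $q$ carried from column $\ell$ to column $\ell+1$ in the transition $y\to x$. This is well defined, because a transition that changes some $q_i$ comes from a unique bond. We have

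$$(H_R)_{xy}=H_{xy}\,e^{i\pi\omega_L(x,y)}. \tag{5}$$

Put $p_{xy}=-H_{xy}\psi_x\psi_y\ge0$. For real antisymmetric functions on the pairs with $p_{xy}>0$, define

$$(a,a')=\frac12\sum_{x\ne y}p_{xy}\,a(x,y)\,a'(x,y),\qquad \|a\|^2=(a,a).$$

For a real function $F$ on Fock states, write $dF(x,y)=F(x)-F(y)$. Let $\mathcal P$ be the projection orthogonal to all such gradients.

If $Q_\ell$ is the total $q$ in column $\ell$, then $\omega_{\ell-1}-\omega_\ell=dQ_\ell$. Therefore $\mathcal P\omega_\ell$ does not depend on $\ell$, and we define the stiffness

$$D=\|\mathcal P\omega_1\|^2 .$$

**Proposition 2.** *If $H$ is admissible, $\Delta>0$ and $\rho W$ is odd, then*

$$\Delta\le c_*D\le c_*\frac{\|\omega_1\|^2}{L},\qquad c_*=\frac{\pi^4}{\pi^2-8}<52.2 . \tag{6}$$

*Proof.* Let $a=(\pi/L)\sum_\ell\omega_\ell$, and choose $F$ to minimize $\|a+dF\|^2$. The minimum is $\|\mathcal Pa\|^2=\pi^2D$. By convexity we may average $F$ over the powers of $T$, so we take it $T$-invariant.

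With $X=\sum_{\ell=1}^L\ell\,Q_\ell$, consider

$$\phi=e^{i\pi X/L}e^{iF}\psi .$$

This is an LSM twist by $\pi$, with its phase relaxed as in variational bounds on the superfluid fraction [26].

Let $Q=\sum_\ell Q_\ell$. From $X(Tx)=X(x)+Q(x)-LQ_L(x)$ we obtain

$$T_R\,e^{i\pi X/L}=e^{-i\pi Q/L}\,e^{i\pi X/L}\,T .$$

On the singlet $\psi$ we have $Q=\rho LW$, and hence $T_R\phi=-\phi$.

Equation (5) and the identity $dX=\sum_\ell\omega_\ell-L\omega_L$ give

$$\langle\phi,H_R\phi\rangle-E_0=\sum_{x\ne y}p_{xy}\big[1-\cos\big((a+dF)(x,y)\big)\big]\le\|a+dF\|^2=\pi^2D .$$

So $H_R$ has an eigenvalue at most $E_0+\pi^2D$ in the sector $T_R=-1$. By Lemma 1(i), its lowest eigenvalue occurs in the sector $T_R=1$. Its second eigenvalue is therefore at most $E_0+\pi^2D$, and Lemma 1(ii) gives $\Delta\le c_*D$.

Finally, the $\omega_\ell$ have disjoint supports and equal norms. Thus $D\le\|L^{-1}\sum_\ell\omega_\ell\|^2=\|\omega_1\|^2/L$. ∎

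The last bound in (6) is of order $W/L$ and is useful only for thin systems. In higher dimensions we show that a gap would make $D$ exponentially small, using the filtering method of Refs. [20,27].

**Proposition 3.** *Let $H$ be admissible with finite-dimensional site spaces, $\|K_{ij}\|\le\kappa$ and $\|[q_j,K_{ij}]\|\le2\kappa$. Let $\rho W$ be odd, $L$ even, and $L_2,\dots,L_d\le2L$. There are constants $C_d$ and $L_d^*$, depending only on $d$, such that*

$$\Delta\le C_d\,\kappa\,\frac{\ln L}{L}\qquad\text{for }L\ge L_d^*. \tag{7}$$

*Proof.* Assume $\Delta>0$. Define the real antisymmetric current operator by $(I_\ell)_{xy}=-H_{xy}\omega_\ell(x,y)$. It is the sum of $-[q_j,K_{ij}]$ over the $W$ bonds from column $\ell$ to column $\ell+1$, so $\|I_\ell\|\le2\kappa W$. Directly from the definitions,

$$(dF,dF')=\langle F\psi,(H-E_0)F'\psi\rangle,\qquad(dF,\omega_\ell)=\langle F\psi,I_\ell\psi\rangle .$$

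The equation $H\psi=E_0\psi$ and the sign condition show that $H$ does not connect the support of $\psi$ to its complement. Also $I_\ell\psi\perp\psi$. Hence $(H-E_0)^{-1}I_\ell\psi=F_\ell\psi$ for a real function $F_\ell$, and $\mathcal P\omega_\ell=\omega_\ell-dF_\ell$.

Put $I=I_1$ and $I'=I_{1+L/2}$. Since $(\omega_1,\omega_{1+L/2})=0$,

$$D=(\omega_1,\mathcal P\omega_{1+L/2})=-\langle I\psi,(H-E_0)^{-1}I'\psi\rangle=-\int\frac{d\nu(\varepsilon)}{\varepsilon}. \tag{8}$$

Here $\nu$ is the spectral measure of $H-E_0$ between $I\psi$ and $I'\psi$. It is real, is supported in $[\Delta,\infty)$, and has total variation at most $\|I\|\|I'\|$. Moreover,

$$\langle\psi,[I(t),I']\psi\rangle=2i\int\sin(\varepsilon t)\,d\nu(\varepsilon).$$

The operator $I$ is supported on $2W$ sites, at distance $r=L/2-1$ from the support of $I'$. We use the Lieb-Robinson bound in the form that is independent of on-site terms [28]. Since each bond meets at most $4d$ bonds, it gives

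$$\|[I(t),I']\|\le4W\|I\|\|I'\|\sum_{k\ge r}\frac{(8d\kappa t)^k}{k!}\le4W\|I\|\|I'\|\,e^{vt-r},\qquad v=8ed\kappa . \tag{9}$$

The function $f(t)={\rm erfc}\big(t/(\sqrt2\tau)\big)$ satisfies $f(t)\le e^{-t^2/2\tau^2}$ for $t\ge0$. Integration by parts shows that

$$\int_0^\infty f(t)\sin(\varepsilon t)\,dt=\frac{1-e^{-\varepsilon^2\tau^2/2}}{\varepsilon}.$$

Inserting this into (8) yields

$$D\le\|I\|\|I'\|\frac{e^{-\Delta^2\tau^2/2}}{\Delta}+\frac12\int_0^\infty f(t)\,\|[I(t),I']\|\,dt .$$

Set $t_1=r/(2v)$ and $\tau^2=t_1/\Delta$. Use (9) for $t<t_1$ and the trivial bound $2\|I\|\|I'\|$ for $t>t_1$. The result is

$$D\le8\kappa^2W^2\left[\frac{e^{-\Delta r/4v}}{\Delta}+\frac{We^{-r/2}}{v}\right].$$

Since $8c_*\kappa^2<v^2$, Proposition 2 shows that $\delta=\Delta/v$ obeys

$$\delta\le\frac{W^2e^{-\delta r/4}}{\delta}+W^3e^{-r/2}.$$

For large $L$ we have $\ln(rW)\ge1$ and $W^3e^{-r/2}\le1/r$. If $\delta>8\ln(rW)/r$, the right side is less than $\delta/64+\delta/8$, a contradiction. Hence $\Delta\le8v\ln(rW)/r$, which implies (7). ∎

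## 3 Results

We begin with odd filling, where no restriction on the couplings is needed.

**Theorem 1.** *Consider the Bose-Hubbard model (1) with any $J,U_0,U_2>0$. Let $\rho$ and $W$ be odd, and let $L$ be even. Then*

$$\Delta\le87\,\frac{J\rho W}{L}. \tag{10}$$

*If in addition $L_2,\dots,L_d\le2L$, then*

$$\Delta\le C\,\frac{(\ln L)^2}{L}, \tag{11}$$

*where $C$ depends only on $d,\rho,J,U_0,U_2$.*

*Proof.* Assume $\Delta>0$, and write $\langle\cdot\rangle$ for expectations in $\psi$. Atoms with $\alpha=-1,0,1$ carry $q=0,1,2$, and $\langle n_{i\alpha}\rangle=\rho/3$ by symmetry. Applying (2) to each component gives

$$\|\omega_1\|^2\le\frac{JW}{2}\,(0+1+4)\,\frac{2\rho}{3}=\frac53J\rho W .$$

Together with (6), this proves (10).

For (11) we must control the unbounded occupation numbers. We show that they have exponential tails and then truncate them at a logarithmic level, a familiar device for bosons [29]. All constants below are independent of $\Lambda$.

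*Step 1: the cost of adding an atom.* Let $\mu_N=E(N)-E(N-1)$, and let $\chi$ be a normalized ground state with $N-1$ atoms. From (3),

$$\sum_\alpha b_\alpha[V,b_\alpha^\dagger]=2V+(4U_0+2U_2)n .$$

For the total hopping term $K$ we have $\sum_{i,\alpha}b_{i\alpha}[K,b^\dagger_{i\alpha}]=K$. Summing the variational inequalities for the vectors $b^\dagger_{i\alpha}\chi$ therefore gives

$$(N-1+3|\Lambda|)\,\mu_N\le2E(N-1)-\langle\chi,K\chi\rangle+(4U_0+2U_2)(N-1).$$

By (2), $|\langle\chi,K\chi\rangle|\le2dJN$. A Fock state with all $n_i\le\rho$ shows that $2E(N-1)\le(U_0+U_2)\rho^2|\Lambda|$. Hence $\mu_N\le\bar\mu$ for a positive constant $\bar\mu$.

*Step 2: exponential tails.* Fix a site $i$ and put $B_\alpha=b_{i\alpha}e^{sn_i/2}$ with $s>0$. The variational inequalities for the vectors $B_\alpha\psi$ give

$$\sum_\alpha\langle B_\alpha^\dagger[H,B_\alpha]\rangle+\mu_N\langle n_ie^{sn_i}\rangle\ge0 . \tag{12}$$

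Since $V$ is a two-body operator, $\sum_\alpha b^\dagger_\alpha[V,b_\alpha]=-2V$. The interaction thus contributes $-2\langle V_ie^{sn_i}\rangle$ to the sum.

Commuting the functions of $n_i$ through the hopping operators shows that each neighbor $j$ contributes

$$J\sum_\alpha\langle b^\dagger_{i\alpha}\Gamma(n_i)b_{j\alpha}\rangle,\qquad\Gamma(n)=(\gamma n+e^s)e^{sn},\qquad\gamma=(e^{s/2}-1)^2 .$$

By the Cauchy-Schwarz inequality, this is at most

$$J\langle n_i\Gamma(n_i-1)\rangle^{1/2}\langle n_j\Gamma(n_i)\rangle^{1/2}\le J\langle n_i\Gamma(n_i)\rangle .$$

In the last step we used that $\Gamma$ is increasing, so that $(n_i-n_j)(\Gamma(n_i)-\Gamma(n_j))\ge0$. We also used that $\psi$ is invariant under the lattice reflection exchanging $i$ and $j$.

Choose $s$ so that $2dJ\gamma\le U_0/2$. Since $2V\ge U_0n^2-(U_0+2U_2)n$, inequality (12) becomes

$$\langle n_i(n_i-n_*)e^{sn_i}\rangle\le0,\qquad n_*=\frac{2(\bar\mu+U_0+2U_2+2dJe^s)}{U_0}.$$

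The function $n(n-n_*)e^{sn}$ is at least $-n_*^2e^{sn_*}$ everywhere, and at least $e^{sn}$ for $n\ge n_*+1$. Consequently $\langle e^{sn_i}\rangle\le C'$ for a constant $C'$.

*Step 3: truncation.* Let $P$ project onto the states with all $n_i\le M$, and put $\eta=\|(1-P)\psi\|$. Step 2 gives $\eta^2\le C'|\Lambda|e^{-sM}$. Moreover,

$$\langle P\psi,(H-E_0)P\psi\rangle=-\langle P\psi,K(1-P)\psi\rangle\le2dJN\eta .$$

Take $M=\lceil C''\ln L\rceil$ with $C''$ large. On the range of $P$, the lowest eigenvalue of $PHP$ is then at most $E_0+J/L$. Its second eigenvalue is at least $E_1$ by the min-max principle. Its gap is therefore at least $\Delta-J/L$.

The Hamiltonian $PHP$ is admissible and satisfies the hypotheses of Proposition 3 with $\kappa=2JM$. This proves (11) for large $L$. The finitely many remaining lattices are covered by enlarging $C$. ∎

For each lattice in Theorem 1, the ground state is a unique singlet [10]. The theorem shows that it is never separated from the rest of the spectrum by a uniform gap, whether in the MI, in the SF or at the transition. This applies, for example, to the $L\times(L+1)$ square lattice. An odd cross section is also assumed in the higher-dimensional LSM theorem [21].

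The argument also covers the effective spin model. For $\rho=1$ and $2U_2<U_0$, second-order perturbation theory in $J$ gives, up to a constant, a positive multiple of [4,8]

$$H_u=-\sum_{\langle i,j\rangle}\big[u\,{\bf S}_i\cdot{\bf S}_j+({\bf S}_i\cdot{\bf S}_j)^2-1\big],\qquad u=1-\frac{2U_2}{U_0}.$$

**Corollary.** *For every $0\le u\le1$, the gap of $H_u$ on a ring of even length $L$ is at most $314/L$. On the tori of Eq. (11) it is $O(\ln L/L)$.*

*Proof.* In our sign convention the bond term is

$$K_{ij}=-u\sum_{\alpha,\beta}|\alpha,\beta\rangle\langle\beta,\alpha|-(1-u)\sum_{\alpha,\beta}|\alpha,-\alpha\rangle\langle\beta,-\beta| .$$

So $H_u$ is admissible with $n_i=1$, and $\|K_{ij}\|\le3$. Since $|\omega_1|\le2$, we have $\|\omega_1\|^2\le6W$. Propositions 2 and 3 apply, the latter with $\kappa=3$. ∎

Chubukov [30] proposed a gapped, nondimerized nematic phase of this chain near $u=1$. Numerical [31] and field-theoretical [32] arguments have been given against it. The corollary proves that there is no phase with a unique gapped ground state anywhere in the interval. It does not decide between dimerization and a gapless phase.

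We next show that particle and hole excitations stay gapped at small hopping. At odd filling this does not follow from the usual stability theorems, because the ground state at $J=0$ is macroscopically degenerate.

**Theorem 2.** *Let $2U_2<U_0$. There is a constant $a_d$, depending only on $d$, such that for every $\rho\ge1$ and every $\Lambda$,*

$$\Delta_c\ge U_0+2(-1)^\rho U_2-2a_dJ\rho \tag{13}$$

*whenever the right side is positive.*

The proof is a Peierls argument for charge world lines, as in Refs. [16,33]. The comparison with Hamiltonians on subsets of $\Lambda$ is taken from Grover's treatment of fermions [16]. The weights $w_i$ and the tilted Hamiltonian below are introduced to handle unbounded occupations.

*Proof.* The lowest on-site energy with $n$ atoms is

$$\epsilon(n)=\frac{U_0}{2}n(n-1)-U_2n+\frac{1-(-1)^n}{2}\,U_2 .$$

Its second difference is $U_0+2(-1)^nU_2>0$. Define

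$$\lambda=[2e(2d+2)]^2,\qquad t_0^{-1}=4d\,3^d\lambda J\rho,\qquad \theta=t_0^{-1}\ln\lambda\equiv a_dJ\rho .$$

Take any $\mu$ in the interval

$$\epsilon(\rho)-\epsilon(\rho-1)+\theta\le\mu\le\epsilon(\rho+1)-\epsilon(\rho)-\theta .$$

Its length is the right side of (13). It suffices to show that, for each such $\mu$, every ground state of $H-\mu\sum_in_i$ has $\rho|\Lambda|$ atoms.

After a constant shift this operator is $G=\sum K_{ij}+\sum h_i$. By convexity, $h_i\ge\theta m_i$ with $m_i=|n_i-\rho|$. Also, $h_i$ has a zero-energy state with $n_i=\rho$. Let $\mathcal E$ be the ground-state energy of $G$.

For $Y\subset\Lambda$, let $G_Y$ contain the terms of $G$ supported in $Y$. Then $G_Y\ge\mathcal E$, because any state on $Y$ can be completed by zero-energy states with $n_i=\rho$ without changing its energy.

For nonempty $Z\subset\Lambda$, put $w_i=2^{-{\rm dist}(i,Z)}$ and $w_{ij}=\max(w_i,w_j)$. These weights satisfy $w_{ij}\le2w_i$ and $\sum_iw_i\le3^d|Z|$. We have

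$$G-\sum_iw_ih_i-\sum_{\langle i,j\rangle}w_{ij}K_{ij}=\int_0^1G_{\{i:\,w_i<s\}}\,ds\ge\mathcal E . \tag{14}$$

Define $G^Z$ by multiplying the hopping on all bonds touching $Z$ by $\lambda$ and subtracting $(\theta/2)\sum_{i\in Z}m_i$. From (2), (14) and $\theta\ge8d\lambda J$,

$$G^Z-\mathcal E\ge\sum_iw_i\Big[\frac\theta2m_i-4d\lambda J(\rho+m_i)\Big]\ge-\frac{|Z|}{t_0}. \tag{15}$$

The final bound also holds for $G^\emptyset=G$.

Suppose that $G$ has a ground state $\chi$ with a definite particle number other than $\rho|\Lambda|$. We may take $\chi$ normalized and nonnegative. The Feynman-Kac expansion of $\langle\chi,e^{-kt_0(G-\mathcal E)}\chi\rangle=1$ defines a probability measure on paths of Fock states.

Divide time into $k$ intervals of length $t_0$. Call a cell, consisting of a site and an interval, *bad* if a hop touches the site during the interval, or if $n_i\ne\rho$ throughout it.

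If all sites of $Z$ are bad in one interval, replacing $G$ by $G^Z$ there multiplies the weight of the path by at least $\lambda^{|Z|/2}$. Indeed, each hop touches two sites, and $e^{\theta t_0/2}=\lambda^{1/2}$. All weights are nonnegative, and (15) gives $\|e^{-t_0(G^Z-\mathcal E)}\|\le e^{|Z|}$. Hence, for any set $\mathcal B$ of cells,

$${\rm Prob}(\text{all cells of }\mathcal B\text{ are bad})\le\big(e/\sqrt\lambda\big)^{|\mathcal B|}. \tag{16}$$

Group the bad cells into nearest-neighbor clusters in space-time. The excess charge $\sum(n_i-\rho)$ of each cluster is constant in time, for two reasons. A hop joins two cells of the same cluster, and a site with $n_i\ne\rho$ at the boundary between two intervals is bad in both.

The total excess is nonzero, so some cluster meets all $k$ intervals. It contains a self-avoiding chain of $k$ bad cells starting in the first interval. There are at most $|\Lambda|(2d+2)^k$ such chains, so (16) gives $1\le|\Lambda|2^{-k}$. This is false for large $k$. ∎

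For even filling, the neutral excitations are gapped as well. This is an application of a theorem of Yarotsky [34, Theorem 1], which we recall.

Consider a translation-invariant Hamiltonian $\sum_i(\hat h_i+\varphi_i)$ on a periodic box, with both terms acting on $i+\Lambda_0$ for a fixed finite set $\Lambda_0$. The site spaces may be infinite dimensional. Suppose that $\hat h_i$ is diagonal in a product basis, annihilates the product of fixed basis vectors $\Omega_j$, and is at least 1 on its orthogonal complement. Suppose also that $\pm\varphi_i\le\zeta_1\hat h_i+\zeta_2$. If $\zeta_1,\zeta_2$ are below thresholds depending only on $d$ and $\Lambda_0$, the ground state is unique and has a volume-independent gap. Ref. [34] takes cubic boxes for simplicity, but its cluster expansion does not use equality of the sides.

**Theorem 3.** *There is $a_d'>0$, depending only on $d$, such that if $\rho$ is even and*

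$$(J\rho)^2\le a_d'\,U_0\min(U_0,U_2), \tag{17}$$

*then $\Delta$ is bounded below by a positive constant independent of $\Lambda$.*

*Proof.* At $\mu=U_0(\rho-\frac12)-U_2$ the on-site term is, up to a constant,

$$h_i=\frac{U_0}{2}(n_i-\rho)^2+\frac{U_2}{2}{\bf S}_i^2 .$$

Its unique zero-energy state is the singlet of $\rho$ atoms, and its gap is at least $U_*=\min(U_0,U_2)$.

On a bond, put $m=(n_i-\rho)^2+(n_j-\rho)^2$ and let $\Pi$ project onto $m=0$. Then $\Pi K_{ij}\Pi=0$ and $\|K_{ij}\Pi\|\le2J\rho$. On the complement, $m\ge1$ and $n_i+n_j\le3\rho m$. In any normalized state and for any $\xi>0$, it follows that

$$|\langle K_{ij}\rangle|\le4J\rho\langle m\rangle^{1/2}+3J\rho\langle m\rangle\le\Big(2\xi+\frac{6J\rho}{U_0}\Big)\langle h_i+h_j\rangle+\frac{4(J\rho)^2}{\xi U_0}.$$

Take $\Lambda_0=\{0,e_1,\dots,e_d\}$ and

$$\hat h_i=\frac1{U_*}\sum_{j\in i+\Lambda_0}h_j,\qquad\varphi_i=\frac{d+1}{U_*}\sum_{k=1}^dK_{i,i+e_k}.$$

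The hypotheses above hold with

$$\zeta_1=d(d+1)\Big(2\xi+\frac{6J\rho}{U_0}\Big),\qquad\zeta_2=\frac{4d(d+1)(J\rho)^2}{\xi U_0U_*}.$$

Both are below the thresholds if we first choose $\xi$ small and then $a_d'$ small.

The grand-canonical ground state is thus unique and gapped for every hopping between 0 and $J$. Its particle number cannot change without a level crossing, so it equals $\rho|\Lambda|$. The gap within that sector is at least the grand-canonical gap. ∎

Theorems 1–3 give the parity effect an exact form. For $2U_2<U_0$ and sufficiently small $J$, on the tori of Eq. (11):

| Filling | Particle-hole gap $\Delta_c$ | Neutral gap $\Delta$ |
|---|---|---|
| odd | at least $U_0-2U_2-O(J)$ | tends to zero (for all $J$) |
| even | at least $U_0+2U_2-O(J)$ | bounded away from zero |

For $U_2\ll U_0$, as in $^{23}$Na, condition (17) compares the exchange scale $(J\rho)^2/U_0$ with $U_2$. This is the ratio expected to control the singlet-nematic transition [4].

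Full spin-rotation symmetry is essential for Theorem 1, because it relates $R$ to $\sigma$. A quadratic Zeeman term favoring $\alpha=0$ keeps both of these symmetries but destroys the relation between them. For $\rho=1$, $2U_2<U_0$ and $J=0$, it produces a unique gapped product state. We therefore expect that observing the soft excitations requires a quadratic Zeeman energy well below the exchange scale.

## 4 Conclusions

We have proved an even-odd effect in the exact excitation spectrum of antiferromagnetic spin-1 bosons. At odd filling the neutral gap closes for all couplings, on rings and on tori of odd cross section, although the symmetries alone would allow it to stay open. Deep in the Mott lobes the particle-hole gap is positive for both parities, and at even filling the neutral gap is positive too.

The bounds do not determine the dispersion of the soft excitations, and they do not address the amplitude modes of the SF. Two further problems remain open: extending Theorem 1 to tori with $d\ge2$ and all sides even, and proving nematic long-range order in the odd MI at nonzero hopping.
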